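\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Zar}{{\mathfrak Z}}
\newcommand{\X}{{\mathscr X}}
\newcommand{\CL}{\mathrm{Cl}}
\newcommand{\Top}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Markov's potential density problem]{Markov's potential density problem for Lie groups, linear groups and free groups}
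\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{potentially dense set, Markov problem, Zariski topology, Lie group, linear group, free group, Kronecker-Weyl theorem, independence result}

\subjclass[2020]{Primary: 22A05; Secondary: 03E35, 20E05, 20F70, 20H20, 22E15, 54H11}

\begin{abstract}
A subset of a group is potentially dense if it is dense in some Hausdorff group topology. In the 1940s Markov asked for a description of these sets. We solve his problem for Lie groups and for free groups, and we show that for linear groups the answer depends on set theory. A subset of a real Lie group with countably many components is potentially dense if and only if it is dense in the Zariski (verbal) topology. In fact, the Zariski closures of countably many sets are always realized by a single second countable group topology. The same holds for every linear group of size at most $\omega_1$. A subset $X$ of a non-abelian free group $F$ of any rank is potentially dense if and only if $|F|\le 2^{2^{|X|}}$ and $X$ is not covered by finitely many cosets of cyclic subgroups. On the other hand, ZFC does not decide whether all Zariski dense subsets of subgroups of $GL_4(\R)$ are potentially dense. Moreover, a countable subset of a nilpotent group of class two can be potentially dense in one model of ZFC and fail to be so in another model with the same cardinals and the same cardinal arithmetic.
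\end{abstract}

\maketitle

Our general references are \cite{Eng} for topology, \cite{AT} for topological groups, \cite{Kunen} for set theory and \cite{TZ} for model theory.

We write $\N=\{0,1,2,\dots\}$ and $\cont=|\R|$. The cardinal $\pp$ is the least size of a family of subsets of a countable set such that all finite intersections of its members are infinite, but no infinite set is almost contained in every member. One has $\omega_1\le\pp\le\cont$, and Martin's Axiom MA implies $\pp=\cont$. The Continuum Hypothesis is abbreviated to CH.

A {\em Lie group\/} is a finite-dimensional real Lie group with countably many connected components, equipped with its real analytic structure. A {\em linear group\/} is a subgroup of $GL_d(K)$ for some $d$ and some field $K$. A {\em retraction\/} of a group onto a subgroup $H$ is a homomorphism to $H$ that is the identity on $H$. We put $[g,h]=ghg^{-1}h^{-1}$.

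A {\em word over\/} a group $G$ is an element $w$ of the free product $G[x]=G*\gen{x}$; words in several variables are defined similarly. Let $Z(w)=\{g\in G: w(g)=1\}$. The complements of finite unions of such sets form a base of the {\em Zariski topology\/} $\Zar_G$, also known as the verbal topology \cite{Bryant}. To avoid confusion, the topology defined on a matrix group by polynomial equations will be called {\em affine\/}. The closure of $X$ in a topology $\Top$ is denoted by $\CL_\Top(X)$.

\section{Introduction}

Markov \cite{Mar} called a subset $X$ of a group $G$ {\em potentially dense\/} if $X$ is dense in some Hausdorff group topology on $G$, and he asked which sets have this property. Two necessary conditions are immediate. Every Hausdorff group topology contains $\Zar_G$, so $X$ must be Zariski dense. Furthermore, the usual bound on the size of a Hausdorff space \cite[Theorem 1.5.3]{Eng} gives $|G|\le 2^{2^{|X|}}$.

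Markov proved that Zariski density suffices when $G$ is countable. Most later work concerns abelian groups. After partial results of Tkachenko and Yaschenko \cite{TY}, Dikranjan and Shakhmatov showed that Zariski density suffices in abelian groups of size at most $\cont$ \cite{DS-MZ}, and then in those of size at most $2^\cont$ \cite{DS}. The latter result rests on their Kronecker-Weyl theorem for subsets of abelian groups, and it comes in a strong form: one group topology realizes the Zariski closures of countably many given sets \cite[Theorem 4.1]{DS}. Uncountable subsets of larger abelian groups are studied in \cite{DS-HMP}.

Much less is known about uncountable non-abelian groups, and Bonatto, Dikranjan and Toller \cite[Section 1.3]{BDT} list potential density in the non-abelian setting as open. For the symmetric groups there is nothing to prove, since their Zariski topology is itself a Hausdorff group topology \cite{BGP}. At the other extreme, Hesse \cite{Hesse} constructed groups in which $G\setminus\{1\}$ is Zariski dense but not potentially dense. For free groups, Shakhmatov and Ya\~nez \cite{SY} showed that a set closed in all Hausdorff group topologies is Zariski closed. This provides a topology for each single point of the Zariski closure of a set, whereas potential density requires one topology for all points. The abelian method does not carry over, because it uses homomorphisms into compact groups, and $SL_2(\C)$ does not embed in any compact group \cite{vNW}.

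In this paper we answer Markov's question for three classical families of groups.
\begin{itemize}
\item In a Lie group, Zariski density is equivalent to potential density (Corollary \ref{cor:dense}). For instance, $SL_d(\R)$ has a separable metrizable group topology in which $SL_d(\Z)$ is dense.
\item In a free group of any rank, the two necessary conditions above are sufficient (Theorem \ref{thm:free}).
\item In a linear group of size at most $\omega_1$, Zariski density is again equivalent to potential density. For linear groups of size at most $\cont$, this equivalence is independent of ZFC (Corollary \ref{cor:independent}).
\end{itemize}
We also show that the general problem has no solution of the kind found for abelian groups. Already in nilpotency class two, the group structure and cardinal arithmetic do not determine whether a countable set is potentially dense (Corollary \ref{cor:nonabsolute}).

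Our substitute for characters is a {\em tower\/}: a sequence of partial homomorphisms, each of which identifies the elements of a large piece of $G$ with finitely many points, and can be specialized to a retraction onto a fixed countable subgroup. Given a tower, we run a version of Markov's construction for countable groups, with these large pieces in the role of finite sets. Several ingredients are borrowed. Neighbourhoods are generated from a convergent sequence as in the theory of $T$-sequences \cite{PZ}, and discrimination by retractions comes from algebraic geometry over groups \cite{BMR}. As in \cite[Lemma 8.2]{DS} and \cite{DS-HMP}, the bound $2^{2^{|X|}}$ is reached by adapting the Hewitt-Marczewski-Pondiczery theorem. The negative results rely on a theorem of Kunen \cite{KunenThesis} about rectangles. Exotic separable topologies on matrix groups, without prescribed dense sets, were obtained by Kallman \cite{Kallman}.

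The main results are stated in Section \ref{sec:main}. Section \ref{sec:cor} applies them to Lie groups and linear groups, and Section \ref{sec:ind} contains the independence results. Towers are introduced in Section \ref{sec:towers}. They are constructed in Section \ref{sec:Lie} for Lie groups and in Section \ref{sec:linear} for linear groups. The proofs of the two positive theorems are completed in Sections \ref{sec:proof} and \ref{sec:free}.

\section{Main theorems}
\label{sec:main}

\begin{thm}
\label{thm:main}
Let $G$ be a group of one of the following kinds:
\begin{itemize}
\item[(i)] a Lie group,
\item[(ii)] a linear group with $|G|\le\omega_1$,
\item[(iii)] a subgroup of a Lie group with $|G|<\pp$.
\end{itemize}
Then, for every countable family $\X$ of subsets of $G$, there is a second countable Hausdorff group topology $\Top$ on $G$ such that $\CL_\Top(X)=\CL_{\Zar_G}(X)$ for all $X\in\X$.
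\end{thm}

Countable groups are the Lie groups of dimension zero, so item (i) includes Markov's theorem. The proof is given in Section \ref{sec:proof}.

\begin{thm}
\label{thm:free}
For a subset $X$ of a non-abelian free group $F$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $X$ is potentially dense in $F$,
\item[(ii)] $|F|\le 2^{2^{|X|}}$ and $X$ is Zariski dense in $F$,
\item[(iii)] $|F|\le 2^{2^{|X|}}$ and $X$ is not covered by finitely many cosets of cyclic subgroups of $F$.
\end{itemize}
\end{thm}

This is proved in Section \ref{sec:free}. Our third theorem, proved in Section \ref{sec:ind}, describes an obstruction to potential density that does not involve equations. For an infinite cardinal $\kappa$, let $\mathscr R_\kappa$ be the $\sigma$-algebra on $\kappa\times\kappa$ generated by the rectangles $A\times B$ with $A,B\subseteq\kappa$. Let $K_\kappa$ be the purely transcendental extension of $\Q$ of degree $\kappa$.

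\begin{thm}
\label{thm:example}
For every $R\subseteq\kappa\times\kappa$, there are a subgroup $G_R$ of $GL_4(K_\kappa)$ and a countable Zariski dense subgroup $X$ of $G_R$ such that:
\begin{itemize}
\item[(i)] $G_R$ is torsion-free, nilpotent of class two and of size $\kappa$;
\item[(ii)] if $X$ is potentially dense in $G_R$, then $R\in\mathscr R_\kappa$.
\end{itemize}
\end{thm}

\section{Potential density in Lie groups and linear groups}
\label{sec:cor}

\begin{cor}
\label{cor:dense}
Let $G$ be as in Theorem \ref{thm:main}. For $X\subseteq G$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $X$ is potentially dense in $G$,
\item[(ii)] $X$ is dense in some separable metrizable group topology on $G$,
\item[(iii)] $X$ is Zariski dense in $G$.
\end{itemize}
\end{cor}

\begin{proof}
The implications (ii)$\to$(i)$\to$(iii) are clear. For (iii)$\to$(ii), apply Theorem \ref{thm:main} to $\X=\{X\}$.
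\end{proof}

\begin{cor}
\label{cor:lattice}
Let $G$ be a closed subgroup of $GL_d(\R)$. Any countably many subsets of $G$ that are dense in the affine topology are simultaneously dense in some separable metrizable group topology on $G$. In particular, $SL_d(\Z)$ is dense in such a topology on $SL_d(\R)$.
\end{cor}

\begin{proof}
The sets $Z(w)$ are affine closed, so Theorem \ref{thm:main}(i) applies. The affine closure of $SL_d(\Z)$ in $SL_d(\R)$ is a subgroup containing all real elementary matrices, so it is the whole group.
\end{proof}

Affine density is far from necessary.

\begin{example}
{\em The conjugacy class of any element $a$ of infinite order is potentially dense in $G=PSL_2(\C)$.\/} Indeed, let $w_1,\dots,w_r$ be non-trivial words over $G$. By the normal form theorem for free products, the words $v_i=w_i(xax^{-1})$ are non-trivial. Choose two points $p,q$ of the Riemann sphere so that every non-trivial coefficient of the words $v_i$ moves $\{p,q\}$ off itself. If $\gamma$ is a loxodromic element fixing $p$ and $q$, the usual ping-pong argument gives $v_i(\gamma^N)\ne1$ for all $i$ and all large $N$. Hence the class of $a$ is Zariski dense.
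\end{example}

\section{Independence results}
\label{sec:ind}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Write $K=K_\kappa=\Q(r,s_\alpha,t_\alpha:\alpha<\kappa)$. The Heisenberg group $K^2\times K^2\times K$, with the product
\[
(p,q,z)(p',q',z')=(p+p',\,q+q',\,z+z'+p\cdot q'),
\]
is a group of unitriangular $4\times4$ matrices. The commutator of $(p,q,z)$ and $(p',q',z')$ is $(0,0,p\cdot q'-p'\cdot q)$. Let $\chi$ be the characteristic function of $R$, and let $G_R$ be generated by
\begin{align*}
a&=((1,0),(0,0),0), & u_\alpha&=((s_\alpha,0),(0,0),0), & y_{\alpha\beta}&=((s_\alpha t_\beta,\chi(\alpha,\beta)),(0,0),0),\\
b&=((0,0),(1,0),0), & v_\beta&=((0,0),(t_\beta,0),0), & g&=((r,0),(0,1),0),
\end{align*}
where $\alpha,\beta<\kappa$. Then (i) holds. Put $c=[a,b]=(0,0,1)$ and
\[
X=\gen{a,b}=\{((m,0),(n,0),l): m,n,l\in\Z\}.
\]

\begin{claim}
$X$ is Zariski dense in $G_R$.
\end{claim}

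\begin{proof}
The homomorphism $(p,q,z)\mapsto(p_1,q_1)$ sends the listed generators to $\Z$-independent elements of $K^2$. Therefore, an element of $G_R$ with $p_1=q_1=0$ has $p=q=0$. It follows that every element of $G_R$ commuting with both $a$ and $b$ is central.

Suppose that finitely many sets $Z(w)$ cover $X$. Each word restricts to a polynomial map on $X=\Z^3$, so one of these sets $Z(w)$ contains $X$. Since $G_R$ has class two, there are $e\in\Z$ and $y,h\in G_R$ such that $w(x)=x^e[x,y]h$ for all $x\in G_R$. Taking $x=1$ gives $h=1$, and taking $x=c$ gives $e=0$. Now $y$ commutes with $a$ and $b$, so it is central, and $Z(w)=G_R$.
\end{proof}

Assume that $X$ is dense in a Hausdorff group topology on $G_R$. A separable group is $\omega$-narrow, so by Guran's theorem it embeds in a product of second countable groups \cite[Section 3.4]{AT}. Hence there is a continuous homomorphism $\pi$ from $G_R$ to a second countable Hausdorff group $P$ with $\pi(c)\ne1$. Choose $x_i=((m_i,0),(n_i,0),l_i)\in X$ such that $\pi(x_i)\to\pi(g)$. The commutator formula gives
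\[
[y_{\alpha\beta},x_i]=[u_\alpha,v_\beta]^{n_i}
\quad\text{and}\quad
[y_{\alpha\beta},g]=c^{\chi(\alpha,\beta)}.
\]
Thus $[\pi(u_\alpha),\pi(v_\beta)]^{n_i}\to\pi(c)^{\chi(\alpha,\beta)}$ for all $\alpha,\beta$. If $U$ is an open neighbourhood of $\pi(c)$ whose closure misses $1$, then
\[
R=\bigcup_{j\in\N}\bigcap_{i\ge j}\{(\alpha,\beta):[\pi(u_\alpha),\pi(v_\beta)]^{n_i}\in U\}.
\]
Every open subset of $P\times P$ is a countable union of rectangles, so $R\in\mathscr R_\kappa$.
\end{proof}

Every member of $\mathscr R_\kappa$ has the form
\begin{equation}
\label{eq:borel}
\{(\alpha,\beta):(x_\alpha,x_\beta)\in B\},\quad\text{where $x_\alpha\in2^\N$ and $B\subseteq2^\N\times2^\N$ is a Borel set.}
\end{equation}
In particular, the diagonal of $\cont^+$ is not in $\mathscr R_{\cont^+}$, because two of the points $x_\alpha$ coincide. Since $\cont^+\le2^\cont$, we see that \cite[Theorem 4.1 and Corollary 5.2]{DS} do not extend to nilpotent groups:

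\begin{cor}
There is a linear group of size $\cont^+$ and nilpotency class two with a countable Zariski dense subset that is not potentially dense.
\end{cor}

\begin{remark}
\label{rem:Kunen}
Kunen \cite{KunenThesis} proved that {\em after adding Cohen reals to a model of CH, the order relation of $\omega_2$ does not belong to $\mathscr R_{\omega_2}$.\/} We recall the reason. Suppose that a condition $p$ forces the order to have the form \eqref{eq:borel}. The points $x_\alpha$ and a code of $B$ have names with countable supports. By CH and the $\Delta$-system lemma, there are $\alpha<\beta$ and an automorphism of the forcing that fixes $p$ and the name of the code, and interchanges the names of $x_\alpha$ and $x_\beta$. Then $p$ forces $(x_\beta,x_\alpha)\in B$, which is impossible.
\end{remark}

\begin{cor}
\label{cor:independent}
If ZFC is consistent, then each of the following statements is independent of ZFC:
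\begin{itemize}
\item[(i)] every Zariski dense subset of a linear group of size at most $\cont$ is potentially dense;
\item[(ii)] every countable Zariski dense subset of a nilpotent subgroup of $GL_4(\R)$ is potentially dense.
\end{itemize}
\end{cor}

\begin{proof}
Under CH both statements follow from Theorem \ref{thm:main}(ii). Add $\omega_2$ Cohen reals to a model of CH, and let $R$ be the order of $\omega_2$. In the extension $K_{\omega_2}$ embeds in $\R$, so $G_R$ refutes both statements by Theorem \ref{thm:example} and Remark \ref{rem:Kunen}.
\end{proof}

\begin{cor}
\label{cor:nonabsolute}
Let $V$ be a model of the Generalized Continuum Hypothesis. In $V$ there are a linear group $G$ of nilpotency class two and a countable set $X\subseteq G$ with the following property. There are two forcing extensions of $V$, with the same cardinals and the same function $\mu\mapsto2^\mu$, such that $X$ is potentially dense in $G$ in one of them but not in the other.
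\end{cor}

\begin{proof}
Take $G=G_R$, where $R$ is the order of $\omega_2$. Let $V_1$ be the standard extension satisfying MA and $\cont=\omega_3$, and let $V_2$ be obtained by adding $\omega_3$ Cohen reals. Both forcings are ccc and have size $\omega_3$. So they preserve cardinals, and both extensions satisfy $2^\mu=\max\{\omega_3,\mu^+\}$ for all infinite $\mu$. The construction of $G_R$ and $X$ is absolute. In $V_1$, the group $G$ embeds in $GL_4(\R)$ and $|G|<\pp$, so $X$ is potentially dense by Corollary \ref{cor:dense}. In $V_2$ it is not, by Theorem \ref{thm:example} and Remark \ref{rem:Kunen}.
\end{proof}

\section{Towers and group topologies}
\label{sec:towers}

\begin{Def}
Let $H$ be a countable subgroup of a group $G$. An {\em $H$-tower\/} in $G$ consists of sets $B_0\subseteq B_1\subseteq\cdots$ with union $G$, together with homomorphisms $\sigma_n$ from $D_n=\gen{H\cup B_n}$ onto groups $\Gamma_n$, such that:
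\begin{itemize}
\item[(T1)] $\sigma_n(B_n)$ is finite for every $n$;
\item[(T2)] if $g\in D_n$ and $\sigma_n(g)\ne1$, then $\sigma_{n+1}(g)\ne1$;
\item[(T3)] for every $g\in G\setminus\{1\}$, there is $n$ with $g\in D_n$ and $\sigma_n(g)\ne1$;
\item[(T4)] for every $n$ and every finite set $\Delta\subseteq\Gamma_n\setminus\{1\}$, there is a homomorphism $\theta:\Gamma_n\to H$ such that $1\notin\theta(\Delta)$ and $\theta\circ\sigma_n$ is a retraction.
\end{itemize}
\end{Def}

A countable group $H$ has an $H$-tower, formed by finite sets and identity maps.

\begin{lemma}
\label{lem:core}
Suppose that $G$ has an $H$-tower. One can assign to every finite sequence $\bar y$ of elements of $H$ a $\Zar_H$-open set $O(\bar y)\ni1$ so that the following holds. If
\begin{equation}
\label{eq:rule}
y_j\in O(y_0,\dots,y_{j-1})\quad\text{for all }j\in\N,
\end{equation}
then there are a second countable Hausdorff group topology on $G$ and retractions $\rho_j:D_j\to H$ such that $y_j\to1$ and $\rho_j(g)\to g$ for every $g\in G$.
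\end{lemma}

\begin{proof}
We may assume that $1\in B_n=B_n^{-1}$. Let $N_n=\{a\in B_n:\sigma_n(a)\ne1\}$. Call a set {\em $j$-bounded\/} if it is contained in a product of finitely many copies of $B_j\cup H'$, for some finite $H'\subseteq H$. By (T1), the image of a $j$-bounded set under $\sigma_m$ is finite for all $m\ge j$. We fix in advance a choice of $\theta$ in (T4) for all $n$ and $\Delta$.

Along any sequence obeying \eqref{eq:rule}, we recursively define $\rho_j$, the set $O(y_0,\dots,y_{j-1})$ and a $j$-bounded symmetric set $S_j\ni1$. (For other sequences, let $O(\bar y)=H$.) Once $S_0,\dots,S_{j-1}$ are known, define $V^j_n(S)$ for $S\subseteq G[x]$ and $n\le j$ by downward induction on $n$:
\[
V^j_j(S)=S,\qquad V^j_n(S)=S_n\cup\{cuvc^{-1}: c\in B_n,\ u,v\in V^j_{n+1}(S)\}\quad(n<j).
\]
We abbreviate $V^j_n(S_j)$ to $V^j_n$. Note that $V^j_n(\{1\})=V^{j-1}_n$ for $n<j$. The recursion will maintain the condition
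\begin{itemize}
\item[($*_j$)] $1\notin\sigma_j(N_nV^j_n)$ for all $n\le j$.
\end{itemize}

At step $j$, consider the $j$-bounded set
\[
A=\bigcup_{n\le j}N_nV^j_n(\{1\})=N_j\cup\bigcup_{n<j}N_nV^{j-1}_n.
\]
The set $\sigma_j(A)$ is finite, and it misses $1$ by ($*_{j-1}$) and (T2). By (T4), we get a retraction $\rho_j=\theta\circ\sigma_j$ with $1\notin\rho_j(A)$. Extend $\rho_j$ to a homomorphism $\tilde\rho_j:D_j[x]\to H[x]$ fixing $x$. The sets $\rho_j(B_n)$ for $n\le j$ and $\rho_j(S_n)$ for $n<j$ are finite, and hence so is the set of words
\[
W=\bigcup_{n\le j}\tilde\rho_j\bigl(N_nV^j_n(\{1,x,x^{-1}\})\bigr).
\]
For $w\in W$ we have $w(1)\in\rho_j(A)$, so $w(1)\ne1$. Therefore,
\[
O(y_0,\dots,y_{j-1})=\{y\in H: w(y)\ne1\text{ for all }w\in W\}
\]
is a $\Zar_H$-open neighbourhood of $1$. Given a point $y_j$ of this set, let
\[
S_j=\{1,y_j,y_j^{-1}\}\cup\{(g\rho_j(g)^{-1})^{\pm1}:g\in B_j\}.
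\]
This set is $j$-bounded because $\rho_j(B_j)$ is finite. Since $\rho_j(S_j)=\{1,y_j,y_j^{-1}\}$, we have
\[
\rho_j(N_nV^j_n)\subseteq\{w(y_j):w\in W\}\subseteq H\setminus\{1\}\quad\text{for all }n\le j.
\]
As $\rho_j$ factors through $\sigma_j$, condition ($*_j$) follows. This completes the recursion.

Since $1\in S_j$, the sets $V^j_n$ increase with $j$. Their union $V_n=\bigcup_{j\ge n}V^j_n$ is symmetric and contains $S_n$. Moreover, $V_{n+1}V_{n+1}\subseteq V_n$, and $cV_{n+1}c^{-1}\subseteq V_n$ for all $c\in B_n$. Thus the sets $V_n$ form a base at $1$ of a group topology on $G$. If $a\ne1$, then $a\in N_n$ for some $n$ by (T2) and (T3), and the conditions ($*_j$) give $a^{-1}\notin V_n$. So this topology is Hausdorff, and hence metrizable. From $S_j\subseteq V_j$ we get $y_j\to1$ and $\rho_j(g)\to g$ for all $g\in G$. In particular, $H$ is dense, and the topology is second countable.
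\end{proof}

\begin{Def}
A subgroup $H$ of $G$ {\em reflects\/} a set $X\subseteq G$ if, for every finite set $W$ of words over $H$, the inclusion $X\cap H\subseteq\bigcup_{w\in W}Z(w)$ implies $X\subseteq\bigcup_{w\in W}Z(w)$.
\end{Def}

\section{Towers in Lie groups}
\label{sec:Lie}

\begin{prop}
\label{prop:Lie}
Let $G$ be a subgroup of a Lie group $L$ such that either $G=L$ or $|G|<\pp$. Let $\X$ be a countable family of subsets of $G$. Then $G$ has an $H$-tower for some countable subgroup $H$ that reflects all members of $\X$.
\end{prop}

\begin{proof}
Let $M$ be a countable elementary submodel of a sufficiently large initial segment of the universe, having $L$, $G$ and $\X$ as elements. Then $H=G\cap M$ reflects all members of $\X$.

A {\em box\/} is a product of finitely many (possibly zero) bounded open intervals with rational endpoints. Call a set $T\subseteq(0,1)$ {\em generic\/} if the following holds: whenever an analytic function $f\in M$, defined on a box, vanishes at a tuple of distinct elements of $T$, it vanishes identically. By Zorn's lemma, we can fix a maximal generic set $T$. It contains no rational numbers. Using a chart at $1$ and the identity theorem, we obtain:
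\begin{equation}
\label{eq:generic}
\parbox{0.85\textwidth}{if an analytic map $f\in M$ from a box to $L$ takes the value $1$ at a tuple of distinct elements of $T$, then $f$ is identically $1$.}
\end{equation}

\begin{claim}
Every $g\in L$ has the form $f_g(\bar t_g)$, where $f_g\in M$ is an analytic map from a box $Q_g$ to $L$, and $\bar t_g\in Q_g$ is a tuple of distinct elements of $T$.
\end{claim}

\begin{proof}
The group $L$ is covered by the images of countably many analytic maps $(0,1)^{\dim L}\to L$, and these can be chosen in $M$. So it suffices to represent every $r\in(0,1)$ as $h(\bar t)$, where $h\in M$ is an analytic function from a box to $(0,1)$ and $\bar t$ is a tuple from $T$. This is trivial for $r\in T$.

If $r\notin T$, then by maximality $f(\bar t,r)=0$ for a non-zero analytic function $f\in M$ on a box and a tuple $\bar t$ of distinct elements of $T$. Pick a rational number $q$ such that $f(\cdot,q)$ is not identically zero. Then $f(\bar t,q)\ne0$, as $T$ is generic. Therefore, $r$ is a zero of finite order of $f(\bar t,\cdot)$. Replacing $f$ by a partial derivative, we may assume that this zero is simple. By the implicit function theorem, inside a small box around $(\bar t,r)$ the zero set of $f$ is the graph of an analytic function $h$. This function is definable from $f$ and the box, so $h\in M$. Finally, $r=h(\bar t)$.
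\end{proof}

Fix such a representation $g=f_g(t_{g,1},\dots,t_{g,m})$ for every $g\in G$; here $m$ depends on $g$. Let $\mathscr D_l$ be the set of the $2^l$ open dyadic intervals of length $2^{-l}$ in $(0,1)$. For $t\in T$, let $J_l(t)$ be the member of $\mathscr D_l$ containing $t$. Consider the box $\Omega_l=\prod_{J\in\mathscr D_l}J$, whose points are written as $z=(z_J)_{J\in\mathscr D_l}$.

We say that $g$ is {\em $l$-ready\/} if $J_l(t_{g,1})\times\dots\times J_l(t_{g,m})\subseteq Q_g$. This holds for all large $l$, and once it holds for $l$, it holds for all $l'\ge l$. For an $l$-ready $g$, define an analytic map $g^{(l)}:\Omega_l\to L$ by
\[
g^{(l)}(z)=f_g\bigl(z_{J_l(t_{g,1})},\dots,z_{J_l(t_{g,m})}\bigr).
\]
Note that $g^{(l)}\in M$. The analytic maps $\Omega_l\to L$ form a group under pointwise multiplication, and we identify $H$ with a group of constant maps. A finite set $\Phi\subseteq G$ is {\em $l$-separated\/} if its elements are $l$-ready and $J_l$ is one-to-one on the set of all entries of the tuples $\bar t_g$, $g\in\Phi$. Every finite subset of $G$ is $l$-separated for all large $l$.

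\begin{claim}
\label{cl:Lie}
Let $g_1,\dots,g_r$ be $l$-ready, and let $w$ be a word over $H$ in $r$ variables.
\begin{itemize}
\item[(a)] If $w(g_1,\dots,g_r)=1$, then $w(g_1^{(l)},\dots,g_r^{(l)})=1$.
\item[(b)] If $l'\ge l$ and $w(g_1^{(l')},\dots,g_r^{(l')})=1$, then $w(g_1^{(l)},\dots,g_r^{(l)})=1$.
\item[(c)] If $\{g_1,\dots,g_r\}$ is $l$-separated, then there is $z\in\Omega_l$ such that $g_i^{(l)}(z)=g_i$ for all $i$.
\end{itemize}
\end{claim}

\begin{proof}
Let $s_1,\dots,s_N$ be the distinct entries of $\bar t_{g_1},\dots,\bar t_{g_r}$. Regard each $f_{g_i}$ as a map on the box $\prod_{\nu\le N}J_l(s_\nu)$ that depends only on the coordinates corresponding to $\bar t_{g_i}$. Let $f=w(f_{g_1},\dots,f_{g_r})$. Then $f\in M$, $f(s_1,\dots,s_N)=w(g_1,\dots,g_r)$, and for all $l'\ge l$ and $z\in\Omega_{l'}$,
\begin{equation}
\label{eq:f}
w(g_1^{(l')},\dots,g_r^{(l')})(z)=f\bigl(z_{J_{l'}(s_1)},\dots,z_{J_{l'}(s_N)}\bigr).
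\end{equation}
Now (a) follows from \eqref{eq:generic}.

To prove (b), let $\hat J$ be the member of $\mathscr D_l$ containing $J\in\mathscr D_{l'}$. The right-hand side of \eqref{eq:f} is analytic on the box $\prod_{J\in\mathscr D_{l'}}\hat J$. It equals $1$ on the open subset $\Omega_{l'}$, and so on the whole box. Given $z'\in\Omega_l$, substitute $z_J=z'_{\hat J}$ to get the conclusion.

For (c), take any $z$ with $z_{J_l(s_\nu)}=s_\nu$ for all $\nu$.
\end{proof}

Below we choose integers $l_0<l_1<\cdots$ and sets $B_0\subseteq B_1\subseteq\cdots$ with union $G$, such that all elements of $B_n$ are $l_n$-ready and $\{g^{(l_n)}:g\in B_n\}$ is finite. By Claim \ref{cl:Lie}(a), the assignment $g\mapsto g^{(l_n)}$ and the identity map of $H$ then extend to a homomorphism $\sigma_n$ on $D_n$. Its image $\Gamma_n$ is contained in $M$. Condition (T1) is clear, while (T2) and (T3) follow from Claim \ref{cl:Lie}(b) and (c), respectively. It remains to make the choice so that (T4) holds.

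\smallskip
{\em Case 1: $G=L$.\/} Enumerate the countable set $\{f_g:g\in G\}$. Let $l_n=n$, and let $B_n$ consist of all $n$-ready $g$ such that $f_g$ is among the first $n$ maps. Only finitely many maps $g^{(n)}$ arise from $B_n$. Let $\Delta\subseteq\Gamma_n\setminus\{1\}$ be finite. For $\gamma\in\Delta$, the set $\gamma^{-1}(1)$ is closed and nowhere dense in $\Omega_n$. So there is a rational point $z\in\Omega_n$ outside all these sets. Evaluation at $z$ maps $\Gamma_n$ into $L\cap M=H$, and it witnesses (T4).

\smallskip
{\em Case 2: $|G|<\pp$.\/} Let $\mathscr P$ be the set of all pairs $(l,C)$ such that $C=\{g^{(l)}:g\in\Phi\}$ for some $l$-separated finite set $\Phi\subseteq G$. Since $\mathscr P\subseteq M$, it is countable. Consider the sets
\[
\mathscr P_g=\{(l,C)\in\mathscr P: g\text{ is $l$-ready and }g^{(l)}\in C\}\quad(g\in G)
\]
and $\{(l,C)\in\mathscr P:l\ge m\}$ $(m\in\N)$. There are fewer than $\pp$ of them, and any finitely many have infinite intersection. Hence there is a sequence $(l_n,C_n)$ in $\mathscr P$, with $l_n$ strictly increasing, that is eventually in each $\mathscr P_g$. Let
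\[
B_n=\{g\in G:(l_m,C_m)\in\mathscr P_g\text{ for all }m\ge n\}.
\]
These sets are as required above, and $\Gamma_n\subseteq\gen{H\cup C_n}$.

Let $\Phi$ witness that $(l_n,C_n)\in\mathscr P$, and let $z$ be the point given for $\Phi$ by Claim \ref{cl:Lie}(c). Evaluation at $z$ maps $\gen{H\cup C_n}$ into $G$, and it is one-to-one by Claim \ref{cl:Lie}(a). So, for a finite $\Delta\subseteq\Gamma_n\setminus\{1\}$, there exists a point of $\Omega_{l_n}$ at which all members of $C_n$ take values in $G$ and no member of $\Delta$ takes the value $1$. All parameters of this statement lie in $M$, so such a point can be found in $M$. Evaluation at this point maps $\Gamma_n$ into $G\cap M=H$, and it witnesses (T4).
\end{proof}

\section{Towers in linear groups of size $\omega_1$}
\label{sec:linear}

A linear group need not be closed under the specializations used in the previous section, so we have to glue suitable specializations together. The gluing is done along forests. A {\em forest\/} is a strict partial order in which the predecessors of each element form a finite chain. Decompositions such as the following are familiar in the combinatorics of $\omega_1$; compare \cite{Tod}.

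\begin{lemma}
\label{lem:orders}
The order of $\omega_1$ is the union of an increasing sequence of forest orders $<_n$, $n\in\N$, such that every ordinal has at most $n$ predecessors in $<_n$.
\end{lemma}

\begin{proof}
We define the sets $P_n(\xi)$ of $<_n$-predecessors of $\xi$ by recursion on $\xi$, arranging also that $n-|P_n(\xi)|\to\infty$ as $n\to\infty$. Let $P_n(0)=\emptyset$. For $\xi>0$, pick $\eta_0\le\eta_1\le\cdots$ with $\sup_i(\eta_i+1)=\xi$. By the inductive hypothesis, there are $n_0<n_1<\cdots$ such that
\[
\eta_0\le_n\eta_1\le_n\dots\le_n\eta_i\quad\text{and}\quad|P_n(\eta_i)|<n-i\quad\text{whenever }n\ge n_i.
\]
Let $P_n(\xi)=\emptyset$ for $n<n_0$, and $P_n(\xi)=P_n(\eta_i)\cup\{\eta_i\}$ for $n_i\le n<n_{i+1}$. These sets increase with $n$, their union is $\xi$, and $|P_n(\xi)|\le n-i$ for $n_i\le n<n_{i+1}$.
\end{proof}

\begin{prop}
\label{prop:linear}
Let $G$ be a linear group of size $\omega_1$, and let $\X$ be a countable family of subsets of $G$. Then $G$ has an $H$-tower for some countable subgroup $H$ that reflects all members of $\X$.
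\end{prop}

The rest of this section is devoted to the proof. Since $GL_{d-1}$ embeds in $SL_d$, we may assume that $G\subseteq SL_d(K)$, where the field $K$ is generated by the entries of the elements of $G$. Expand $K$ by $d^2$-ary predicates for $G$ and for the members of $\X$. Write this structure as the union of a continuous increasing chain of countable elementary substructures $K_\xi$, $\xi<\omega_1$, such that the groups $G_\xi=G\cap SL_d(K_\xi)$ strictly increase. By elementarity, each $G_\xi$ is infinite and its entries generate the field $K_\xi$. Put $k=K_0$ and $H=G_0$. Then $H$ reflects all members of $\X$.

Let $K^*$ be an $\omega_1$-saturated and strongly $\omega_1$-homogeneous elementary extension of our structure, and let $G^*$ be the interpretation of $G$ in it. From now on, a {\em tuple\/} is a finite, possibly empty, tuple of elements of $G^*$. In ring-theoretic notation, a tuple stands for the list of its matrix entries. For a subfield $E$ of $K^*$, let $I(\bar b/E)$ be the ideal of polynomials over $E$ vanishing at $\bar b$.

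Given subfields $E\subseteq E'$, we say that $\bar b$ is {\em free from $E'$ over $E$\/} if $E(\bar b)$ and $E'$ are linearly disjoint over $E$, or equivalently, if $I(\bar b/E)$ generates $I(\bar b/E')$. We use two standard facts \cite[Chapter VIII, \S3]{Lang}:
\begin{itemize}
\item[(F1)] freeness passes to subtuples;
\item[(F2)] if $E\subseteq E'\subseteq E''$, then $\bar b$ is free from $E''$ over $E$ if and only if it is free from $E'$ over $E$ and free from $E''$ over $E'$.
\end{itemize}

A {\em string\/} is a finite sequence $\ba=(\bar b_1,\dots,\bar b_r)$ of tuples, and $\ba^\frown\bar b$ is the string obtained by appending $\bar b$. The {\em shape\/} of $\ba$ consists of the lengths of $\bar b_1,\dots,\bar b_r$ and the ideal $I(\bar b_1\dots\bar b_r/k)$. Thus, two strings have the same shape precisely when a $k$-isomorphism of the fields they generate carries one to the other. If a family of tuples $(\bar b_\nu)$ is indexed by a forest with order $\prec$, its {\em branch\/} at $\nu$ is the string $(\bar b_\mu)_{\mu\preceq\nu}$.

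\begin{lemma}
\label{lem:fold}
Let $(\bar b_\nu)$ and $(\bar b'_\nu)$ be families of tuples indexed by the same forest, and let $<$ be a well-order extending the forest order $\prec$. Suppose that, for every $\nu$,
\begin{itemize}
\item[(i)] $\bar b_\nu$ is free from $k(\bar b_\mu:\mu<\nu)$ over $k(\bar b_\mu:\mu\prec\nu)$;
\item[(ii)] the branches of the two families at $\nu$ have the same shape.
\end{itemize}
Then there is a $k$-algebra homomorphism from the $k$-algebra generated by all $\bar b_\nu$ to $K^*$ that sends each $\bar b_\nu$ to $\bar b'_\nu$.
\end{lemma}

\begin{proof}
Let $E_\nu=k(\bar b_\mu:\mu\preceq\nu)$ and $E_\nu^-=k(\bar b_\mu:\mu\prec\nu)$. By (ii), there is a $k$-embedding $\varphi_\nu:E_\nu\to K^*$ carrying the first branch at $\nu$ to the second. Let $A_\nu$ be the ring generated by $k$ and the fields $E_\mu$ with $\mu<\nu$. The field $E_\nu^-$ is either $k$ or one of these fields. By (i), the ring generated by $A_\nu$ and $E_\nu$ is $A_\nu\otimes_{E_\nu^-}E_\nu$. So a $k$-algebra homomorphism $A_\nu\to K^*$ extending all $\varphi_\mu$ with $\mu<\nu$ has a common extension with $\varphi_\nu$. The lemma follows by transfinite induction.
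\end{proof}

\subsection*{Choice of the sets $B_n$}
Enumerate $G_{\xi+1}\setminus G_\xi$ without repetitions as $\{g_{\xi,i}:i\in\N\}$. By the Hilbert basis theorem, for all $\xi$ and $m$ there are a tuple $\bar e_{\xi,m}$ of distinct elements of $G_\xi\setminus H$ and a finite set $q_{\xi,m}$ of polynomials over $k$, such that the polynomials in $q_{\xi,m}(\bar e_{\xi,m},\bar y)$ generate $I(g_{\xi,0}\dots g_{\xi,m-1}/K_\xi)$. For $m=0$ we take both to be empty. Write the countable collection of all finite sets of polynomials over $k$, in a fixed countable supply of variables, as an increasing union of finite collections $\mathscr Q_n$, with $\emptyset\in\mathscr Q_0$.

Fix the orders $<_n$ from Lemma \ref{lem:orders}. For each $n$, we define tuples $\bar b_n(\xi)$ by recursion on $\xi$. Let $\ba_n(\xi)$ be the string $(\bar b_n(\eta))_{\eta<_n\xi}$. Let $m_n(\xi)$ be the largest $m\le n$ such that $q_{\xi,m}\in\mathscr Q_n$ and all terms of $\bar e_{\xi,m}$ occur in $\ba_n(\xi)$. Put
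\[
\bar b_n(\xi)=(g_{\xi,i})_{i<m_n(\xi)}.
\]
We call $\ba_n(\xi)^\frown\bar b_n(\xi)$ the {\em $n$-branch\/} at $\xi$.

\begin{claim}
\label{cl:blocks}
\begin{itemize}
\item[(a)] For each $\xi$, the sequence $(m_n(\xi))_{n\in\N}$ is non-decreasing and unbounded.
\item[(b)] $\bar b_n(\xi)$ is free from $K_\xi$ over $k(\ba_n(\xi))$.
\item[(c)] For each $n$, the $n$-branches have only finitely many shapes.
\end{itemize}
\end{claim}

\begin{proof}
(a) By induction on $\xi$, the sets of elements occurring in $\ba_n(\xi)$ increase with $n$ and exhaust $G_\xi\setminus H$. The assertion follows.

(b) Let $m=m_n(\xi)$. The generators $q_{\xi,m}(\bar e_{\xi,m},\bar y)$ of $I(\bar b_n(\xi)/K_\xi)$ have coefficients in $k(\ba_n(\xi))$.

(c) The same polynomials generate $I(\bar b_n(\xi)/k(\ba_n(\xi)))$. So the shape of the $n$-branch at $\xi$ is determined by the shape of $\ba_n(\xi)$, the number $m\le n$, the set $q_{\xi,m}\in\mathscr Q_n$ and the positions of the terms of $\bar e_{\xi,m}$ in $\ba_n(\xi)$. Now use induction on the number of $<_n$-predecessors, which is at most $n$.
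\end{proof}

Let $B_n$ consist of the terms of all tuples $\bar b_n(\xi)$, $\xi<\omega_1$, and the first $n$ elements in a fixed enumeration of $H$. By Claim \ref{cl:blocks}(a), these sets increase and cover $G$.

\subsection*{Choice of the homomorphisms $\sigma_n$}
We shall replace the $\omega_1$ many tuples $\bar b_n(\xi)$ by finitely many tuples of $G^*$. To stay inside $G^*$, we need to record how strings can be continued.

Let $\Lambda_n$ be the finite set formed by the shapes of the $n$-branches and of the empty string. For strings $\ba$ whose shape is in $\Lambda_n$, we define the {\em $n$-profile\/} by downward induction on the length of $\ba$. It is the pair consisting of the shape of $\ba$ and the set of all $\pi$ with the following property:
\begin{equation}
\label{eq:profile}
\parbox{0.85\textwidth}{for every countable subfield $E\supseteq k(\ba)$ of $K^*$, there is a tuple $\bar b$, free from $E$ over $k(\ba)$, such that $\ba^\frown\bar b$ has shape in $\Lambda_n$ and $n$-profile $\pi$.}
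\end{equation}
By the same induction, there are only finitely many $n$-profiles, and they are invariant under the automorphisms of the structure $K^*$ that fix $k$ pointwise.

\begin{claim}
\label{cl:coheir}
Condition \eqref{eq:profile} holds when $\ba=\ba_n(\xi)$ and $\pi$ is the $n$-profile of the $n$-branch at $\xi$.
\end{claim}

\begin{proof}
By (F2), we may enlarge $E$ and assume that $K_\xi\subseteq E$. Since $K_\xi$ is an elementary substructure, the complete type of $\bar b_n(\xi)$ over $K_\xi$ extends to a complete type over $E$ that is finitely satisfiable in $K_\xi$. Let $\bar b$ realize this extension. Some automorphism over $K_\xi$ sends $\bar b_n(\xi)$ to $\bar b$. Hence $\ba^\frown\bar b$ has $n$-profile $\pi$, and $\bar b$ is free from $K_\xi$ over $k(\ba)$ by Claim \ref{cl:blocks}(b).

By (F2), it remains to show that $\bar b$ is free from $E$ over $K_\xi$. Otherwise, $\sum_ie_ip_i(\bar b)=0$ for some $e_i\in E$ that are linearly independent over $K_\xi$ and some polynomials $p_i$ over $K_\xi$ that do not all vanish at $\bar b$. By finite satisfiability, the same holds for a tuple with entries in $K_\xi$, contradicting the independence of the $e_i$.
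\end{proof}

By induction on $n$, define the {\em colour\/} $c_n(\xi)=(\delta_n(\eta))_{\eta\le_n\xi}$. Here the datum $\delta_n(\eta)$ consists of the $n$-profile of the $n$-branch at $\eta$ and, when $n>0$, two more items: the colour $c_{n-1}(\eta)$, and the positions occupied by the $<_{n-1}$-predecessors of $\eta$ in the chain of its $<_n$-predecessors. The set $C_n=\{c_n(\xi):\xi<\omega_1\}$ is finite. It is a forest under the relation $\prec$ of being a proper initial segment, and the predecessors of $c_n(\xi)$ are the colours $c_n(\eta)$ with $\eta<_n\xi$. Fix a linear order $<$ on $C_n$ extending $\prec$.

By recursion along $<$, choose tuples $\bar z^n_c$, $c\in C_n$, such that:
\begin{itemize}
\item[(Z1)] the branch of $(\bar z^n_c)$ at $c_n(\xi)$ has the same $n$-profile, and so the same shape, as the $n$-branch at $\xi$;
\item[(Z2)] $\bar z^n_c$ is free from $k(\bar z^n_{c'}:c'<c)$ over $k(\bar z^n_{c'}:c'\prec c)$.
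\end{itemize}
This is possible. Indeed, if $c=c_n(\xi)$, then the string $(\bar z^n_{c'})_{c'\prec c}$ has the same $n$-profile as $\ba_n(\xi)$. By Claim \ref{cl:coheir}, it therefore satisfies \eqref{eq:profile} for the $n$-profile of the $n$-branch at $\xi$, and this profile depends only on $c$.

Apply Lemma \ref{lem:fold} to the forest $(\omega_1,<_n)$ and the families $(\bar b_n(\xi))$ and $(\bar z^n_{c_n(\xi)})$. Its hypotheses hold by Claim \ref{cl:blocks}(b), (F2) and (Z1). We obtain a $k$-algebra homomorphism
\[
\varphi_n:k[B_n]\to K^*\quad\text{with}\quad\varphi_n(\bar b_n(\xi))=\bar z^n_{c_n(\xi)}.
\]
Since $D_n\subseteq SL_d(k[B_n])$, applying $\varphi_n$ entrywise gives a homomorphism $\sigma_n$ on $D_n$ that is the identity on $H$. Its image $\Gamma_n\subseteq G^*$ is generated by $H$ and the concatenation $\bar z$ of the tuples $\bar z^n_c$.

\subsection*{Verification of the tower conditions}
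Condition (T1) holds because $C_n$ is finite. By (Z1), $\sigma_n$ sends no element of $B_n\setminus\{1\}$ to $1$, which gives (T3).

To check (T4), write the elements of $\Delta$ as $w_i(\bar z)$, where the $w_i$ are words over $H$. Consider the statement that a tuple of matrices lies in $G^*$, satisfies a fixed finite set of generators of $I(\bar z/k)$, and is not a solution of any equation $w_i=1$. This is a first-order formula over $k$ satisfied by $\bar z$. Hence it is satisfied by a tuple $\bar h$ from $H$. The $k$-algebra homomorphism $k[\bar z]\to k$ sending $\bar z$ to $\bar h$ induces the required $\theta$.

Condition (T2) is an immediate consequence of our last claim.

\begin{claim}
There is a $k$-algebra homomorphism $\psi:\varphi_{n+1}(k[B_n])\to K^*$ such that $\psi\circ\varphi_{n+1}=\varphi_n$ on $k[B_n]$.
\end{claim}

\begin{proof}
Define a second forest order $\prec'$ on $C_{n+1}$ by declaring the predecessors of $c=c_{n+1}(\xi)$ to be the colours $c_{n+1}(\eta)$ with $\eta<_n\xi$. This is independent of the choice of $\xi$, because the positions of these $\eta$ are recorded in $c$. Clearly, $\prec'$ is contained in $\prec$. The colour $c$ also determines $c_n(\xi)$, and hence $m_n(\xi)$. So we can let $\bar u_c$ be the initial segment of $\bar z^{n+1}_c$ of length $m_n(\xi)$, and let $\bar u'_c=\bar z^n_{c_n(\xi)}$. Then
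\[
\varphi_{n+1}(\bar b_n(\xi))=\bar u_c\quad\text{and}\quad\varphi_n(\bar b_n(\xi))=\bar u'_c.
\]
Thus, it suffices to verify the hypotheses of Lemma \ref{lem:fold} for the families $(\bar u_c)$ and $(\bar u'_c)$ on the forest $(C_{n+1},\prec')$.

Fix $c=c_{n+1}(\xi)$. By (Z1), a $k$-isomorphism $\iota$ of fields carries the $(n+1)$-branch at $\xi$ to the branch of $(\bar z^{n+1}_{c'})$ at $c$. It sends $\bar b_n(\eta)$ to $\bar u_{c_{n+1}(\eta)}$ for all $\eta\le_{n+1}\xi$. Hence the $\prec'$-branch of $(\bar u_{c'})$ at $c$ has the shape of the $n$-branch at $\xi$. By (Z1), so does the $\prec'$-branch of $(\bar u'_{c'})$ at $c$. This is hypothesis (ii).

For hypothesis (i), consider the fields
\[
E_0=k(\bar u_{c'}:c'\prec'c)\ \subseteq\ E_1=k(\bar z^{n+1}_{c'}:c'\prec c)\ \subseteq\ E_2=k(\bar z^{n+1}_{c'}:c'<c).
\]
We have $k(\ba_n(\xi))\subseteq k(\ba_{n+1}(\xi))\subseteq K_\xi$. So, by Claim \ref{cl:blocks}(b) and (F2), $\bar b_n(\xi)$ is free from $k(\ba_{n+1}(\xi))$ over $k(\ba_n(\xi))$. Applying $\iota$, we see that $\bar u_c$ is free from $E_1$ over $E_0$. By (Z2) and (F1), it is also free from $E_2$ over $E_1$. Two applications of (F2) show that $\bar u_c$ is free over $E_0$ from $E_2$, and hence from the intermediate field $k(\bar u_{c'}:c'<c)$.
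\end{proof}

The proof of Proposition \ref{prop:linear} is complete.\qed

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We may assume that $\X$ has a non-empty member. A countable linear group falls under item (i). Therefore, by Propositions \ref{prop:Lie} and \ref{prop:linear}, in all cases $G$ has an $H$-tower for a countable subgroup $H$ reflecting all members of $\X$. For $X\in\X$, let $X'$ be the $\Zar_H$-closure of $X\cap H$ in $H$. List the pairs $(X,h)$ with $X\in\X$ and $h\in X'$ as $(X_j,h_j)$, $j\in\N$, so that each pair occurs infinitely often.

Let the sets $O(\bar y)$ be as in Lemma \ref{lem:core}. Translations are homeomorphisms of $\Zar_H$, so we can recursively choose
\[
y_j\in O(y_0,\dots,y_{j-1})\quad\text{with}\quad y_jh_j\in X_j.
\]
Let $\Top$ and $\rho_j$ be the topology and the retractions given by the lemma. Fix $X\in\X$. If $h\in X'$, then the points $y_jh$ with $(X_j,h_j)=(X,h)$ lie in $X$ and converge to $h$. Thus $X'\subseteq\CL_\Top(X)$.

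Now let $g\in\CL_{\Zar_G}(X)$, and take any $j$ with $g\in D_j$. Suppose that $W$ is a finite set of words over $H$ whose solution sets cover $X\cap H$. Since $H$ reflects $X$, these sets cover $X$, and so $w(g)=1$ for some $w\in W$. As $\rho_j$ is a retraction, $w(\rho_j(g))=1$. This shows that $\rho_j(g)\in X'$. Since $\rho_j(g)\to g$, we conclude that $g\in\CL_\Top(X)$.

We have proved that $\CL_{\Zar_G}(X)\subseteq\CL_\Top(X)$. The opposite inclusion holds in every Hausdorff group topology.\qed

\section{Proof of Theorem \ref{thm:free}}
\label{sec:free}

The elements of a fixed basis $A$ of a free group will be called {\em letters\/}. We use the Hewitt-Marczewski-Pondiczery theorem \cite[Theorem 2.3.15]{Eng} in the following form: for infinite $\lambda$, a product of at most $2^\lambda$ spaces of density at most $\lambda$ has density at most $\lambda$.

\begin{lemma}
\label{lem:free}
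Let $A'\subseteq A$ and $u\in\gen{A}\setminus\gen{A'}$. Then $w(u)\ne1$ for every non-trivial word $w$ over $\gen{A'}$.
\end{lemma}

\begin{proof}
We may assume that $A'$ is finite. By the Kurosh subgroup theorem, $\gen{A'}$ is a proper free factor of the free group $\gen{A'\cup\{u\}}$. The latter therefore has rank at least $|A'|+1$, so its generating set $A'\cup\{u\}$ is a basis.
\end{proof}

\begin{lemma}
\label{lem:P}
For every infinite cardinal $\kappa$, there is a Hausdorff topological group $P$ of size $\kappa$, with a base $\mathscr B$ at $1$ of size at most $\kappa$, such that $P$ contains a free subgroup of rank $\kappa$ and
\begin{itemize}
\item[($\dagger$)] for every word $u$ over $P$, the map $x\mapsto u(x)$ on $P$ is either constant or has dense image.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P_0$ be free of countably infinite rank, and let $u\in P_0[x]\setminus P_0$. Given non-trivial words $w_1,\dots,w_r$ over $P_0$, let $A'$ be the set of letters occurring in them and in $u$. For a letter $t\notin A'$ we have $u(t)\notin\gen{A'}$, so $w_i(u(t))\ne1$ for all $i$ by Lemma \ref{lem:free}. Hence the set $u(P_0)$ is Zariski dense. There are countably many such sets, so Theorem \ref{thm:main}(i) gives a Hausdorff group topology on $P_0$ that satisfies ($\dagger$) and has a countable base $\mathscr B_0$ at $1$.

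In the two-sorted structure $(P_0,\mathscr B_0,\in)$, the axioms for a base at $1$ of a Hausdorff group topology are first-order, and ($\dagger$) is expressed by countably many first-order sentences. By the compactness and L\"owenheim-Skolem theorems, the theory of this structure has a model of size $\kappa$ containing a free subgroup of rank $\kappa$.
\end{proof}

Let $F$ be a non-abelian free group with basis $A$, and let $X\subseteq F$. The implication (i)$\to$(ii) of Theorem \ref{thm:free} was explained in the introduction.

(ii)$\leftrightarrow$(iii) Every cyclic subgroup of $F$ lies in the centralizer of a non-trivial element, which is a Zariski closed subgroup of infinite index. By B.\,H.~Neumann's lemma, finitely many cosets of such subgroups cannot cover $F$. So (ii) implies (iii). Conversely, if $X$ is not Zariski dense, it is covered by finitely many sets $Z(w)$ with $w\ne1$. By Lemma \ref{lem:free}, each of them lies in a finitely generated free factor of $F$ containing the coefficients of $w$. In a finitely generated free group, the solution set of a non-trivial equation in one variable is a finite union of cosets of cyclic subgroups; see \cite{CR} or \cite[Theorem 1]{BGM}. So (iii) implies (ii).

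(ii)$\to$(i) By Theorem \ref{thm:main}(i), we may assume that $F$ is uncountable. In each of the two cases below, we construct a monomorphism $\pi$ from $F$ to a Hausdorff topological group such that $\pi(X)$ is dense in that group. The topology induced on $F$ by $\pi$ then witnesses (i).

\smallskip
{\em Case 1: $X$ is countable.\/} Choose a countably infinite $A_0\subseteq A$ such that $X\subseteq H=\gen{A_0}$. Then $X$ is $\Zar_H$-dense in $H$. By Lemma \ref{lem:free}, every non-empty $\Zar_H$-open set contains all but finitely many letters of $A_0$. Consequently, $X$ meets every finite intersection of non-empty $\Zar_H$-open sets.

Apply Lemma \ref{lem:core} with $G=H$. Let $(\phi_j)_{j\in\N}$ list all locally constant maps $2^\N\to H$, each infinitely often. Recursively choose $x_j\in X$ so that
\[
x_j\phi_j(s)^{-1}\in O\bigl(x_0\phi_0(s)^{-1},\dots,x_{j-1}\phi_{j-1}(s)^{-1}\bigr)\quad\text{for all }s\in2^\N.
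\]
This is possible: $(\phi_0(s),\dots,\phi_j(s))$ takes only finitely many values, so $x_j$ is only required to lie in finitely many non-empty open sets. For each $s$, the lemma gives a Hausdorff group topology $\Top_s$ on $H$ in which $x_j\phi_j(s)^{-1}\to1$.

Let $s_1,\dots,s_r\in2^\N$ be distinct, and let $h_1,\dots,h_r\in H$. There are infinitely many $j$ such that $\phi_j(s_i)=h_i$ for all $i$. Along these $j$, the points $x_j$ converge to $h_i$ in $\Top_{s_i}$, for every $i$. Hence the diagonal copy of $X$ is dense in $\prod_s(H,\Top_s)$.

Let $T=A\setminus A_0$. Since $|T|\le2^\cont$, the power $A_0^T$ of the discrete space $A_0$ has a dense subset $\{\psi_s:s\in2^\N\}$. Extend each $\psi_s$ to a retraction $\pi_s:F\to H$. If $g\in F\setminus\{1\}$, then some $\pi_s$ maps the letters of $g$ to distinct letters, and so $\pi_s(g)\ne1$. Therefore, $\pi=(\pi_s):F\to\prod_s(H,\Top_s)$ is a monomorphism, and $\pi(X)$ is the diagonal copy of $X$.

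\smallskip
{\em Case 2: $|X|=\kappa$ is uncountable.\/} The set $A_0$ of letters occurring in the elements of $X$ has size $\kappa$. For $t\in A_0$, pick $x_t\in X$ in which $t$ occurs. By Hajnal's theorem \cite{Hajnal}, a set mapping with finite values on an uncountable set has a free subset of full size. So there is $S\subseteq A_0$ with $|S|=\kappa$ such that, for every $t\in S$, the only letter of $S$ occurring in $x_t$ is $t$. Thus $x_t=u_t(t)$ for a word $u_t$ over $\gen{A_0\setminus S}$, and $u_t(t)\ne u_t(1)$.

Let $P$ and $\mathscr B$ be as in Lemma \ref{lem:P}. We may assume that $P$ contains a free group whose basis is the disjoint union of $A_0$ and a countably infinite set $A_1$. By ($\dagger$), $u_t(P)$ is dense in $P$ for every $t\in S$.

Let $T=A\setminus A_0$. Since $|T|\le2^{2^\kappa}$, the space $A_1^T$ has a dense subset $\Psi$ of size at most $2^\kappa$. Let $\Sigma$ be the set of all pairs $s=(S',\psi)$, where $S'\subseteq S$ is finite and $\psi\in\Psi$. Then $|\Sigma|\le2^\kappa$, so $P^\Sigma$ has a dense subset $D$ of size at most $\kappa$. Fix a map $t\mapsto(d_t,U_t)$ from $S$ to $D\times\mathscr B$ that takes every value infinitely often. For $s=(S',\psi)\in\Sigma$, define a homomorphism $\pi_s:F\to P$ on letters as follows:
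\begin{itemize}
\item if $t\in T$, let $\pi_s(t)=\psi(t)$;
\item if $t\in(A_0\setminus S)\cup S'$, let $\pi_s(t)=t$;
\item if $t\in S\setminus S'$, choose $\pi_s(t)$ so that $\pi_s(x_t)=u_t(\pi_s(t))\in d_t(s)U_t$.
\end{itemize}
Let $\pi=(\pi_s):F\to P^\Sigma$.

Given $g\ne1$, let $S'$ be the set of letters of $g$ that lie in $S$, and choose $\psi\in\Psi$ that is one-to-one on the letters of $g$ lying in $T$. For $s=(S',\psi)$, the map $\pi_s$ sends the letters of $g$ to distinct elements of $A_0\cup A_1$, so $\pi_s(g)\ne1$. Thus $\pi$ is a monomorphism.

Finally, let $\Sigma_0\subseteq\Sigma$ be finite, and let $W_s$, $s\in\Sigma_0$, be non-empty open subsets of $P$. Choose $d\in D$ and $U\in\mathscr B$ such that $d(s)U\subseteq W_s$ for all $s\in\Sigma_0$. There are infinitely many $t\in S$ with $(d_t,U_t)=(d,U)$, so one of them lies outside $S'$ for every $(S',\psi)\in\Sigma_0$. For this $t$, we have $\pi_s(x_t)\in W_s$ for all $s\in\Sigma_0$. Hence $\pi(X)$ is dense in $P^\Sigma$.\qed

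\begin{thebibliography}{99}

\bibitem{AT} A.~Arhangel'skii, M.~Tkachenko, Topological Groups and Related Structures, Atlantis Press, Paris, 2008.

\bibitem{BGP} T.~Banakh, I.~Guran, I.~Protasov, Algebraically determined topologies on permutation groups, Topology Appl. 159 (2012) 2258--2268.

\bibitem{BMR} G.~Baumslag, A.~Myasnikov, V.~Remeslennikov, Algebraic geometry over groups, I. Algebraic sets and ideal theory, J. Algebra 219 (1999) 16--79.

\bibitem{BDT} M.~Bonatto, D.~Dikranjan, D.~Toller, Groups with cofinite Zariski topology and potential density, arXiv:2110.13084.

\bibitem{BGM} D.~Bormotov, R.~Gilman, A.~Myasnikov, Solving one-variable equations in free groups, J. Group Theory 12 (2009) 317--330; arXiv:math/0607176.

\bibitem{Bryant} R.~Bryant, The verbal topology of a group, J. Algebra 48 (1977) 340--346.

\bibitem{CR} I.~Chiswell, V.~Remeslennikov, Equations in free groups with one variable: I, J. Group Theory 3 (2000) 445--466.

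\bibitem{DS-HMP} D.~Dikranjan, D.~Shakhmatov, Hewitt-Marczewski-Pondiczery type theorem for abelian groups and Markov's potential density, Proc. Amer. Math. Soc. 138 (2010) 2979--2990.

\bibitem{DS-MZ} D.~Dikranjan, D.~Shakhmatov, The Markov-Zariski topology of an abelian group, J. Algebra 324 (2010) 1125--1158.

\bibitem{DS} D.~Dikranjan, D.~Shakhmatov, A Kronecker-Weyl theorem for subsets of abelian groups, Adv. Math. 226 (2011) 4776--4795; arXiv:1012.4177.

\bibitem{Eng} R.~Engelking, General Topology, second edition, Heldermann Verlag, Berlin, 1989.

\bibitem{Hajnal} A.~Hajnal, Proof of a conjecture of S.~Ruziewicz, Fund. Math. 50 (1961) 123--128.

\bibitem{Hesse} G.~Hesse, Zur Topologisierbarkeit von Gruppen, Dissertation, Universit\"at Hannover, 1979.

\bibitem{Kallman} R.~Kallman, Every reasonably sized matrix group is a subgroup of $S_\infty$, Fund. Math. 164 (2000) 35--40.

\bibitem{KunenThesis} K.~Kunen, Inaccessibility properties of cardinals, Ph.D. thesis, Stanford University, 1968.

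\bibitem{Kunen} K.~Kunen, Set Theory. An Introduction to Independence Proofs, North-Holland, Amsterdam, 1980.

\bibitem{Lang} S.~Lang, Algebra, revised third edition, Springer, New York, 2002.

\bibitem{Mar} A.\,A.~Markov, On unconditionally closed sets, Mat. Sbornik 18 (1946) 3--28 (in Russian).

\bibitem{vNW} J.~von Neumann, E.~Wigner, Minimally almost periodic groups, Ann. of Math. 41 (1940) 746--750.

\bibitem{PZ} I.~Protasov, E.~Zelenyuk, Topologies on Groups Determined by Sequences, VNTL Publishers, L'viv, 1999.

\bibitem{SY} D.~Shakhmatov, V.\,H.~Ya\~nez, work on the Markov and Zariski topologies of free groups, as reported in \cite[Section 1.1]{BDT}.

\bibitem{TZ} K.~Tent, M.~Ziegler, A Course in Model Theory, Cambridge University Press, Cambridge, 2012.

\bibitem{TY} M.~Tkachenko, I.~Yaschenko, Independent group topologies on Abelian groups, Topology Appl. 122 (2002) 425--451.

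\bibitem{Tod} S.~Todorcevic, Walks on Ordinals and Their Characteristics, Birkh\"auser, Basel, 2007.

\end{thebibliography}

\end{document}
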